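# On the Helmholtz–Hodge decomposition with respect to a generic observer field

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spatial exterior derivative of an observer field with vorticity is not nilpotent, and the associated div–curl system is not elliptic. We show that on every spacetime, for an open and dense set of observer fields, spatial forms nevertheless have a global Helmholtz–Hodge decomposition. For a residual set of observer fields the potentials are given by differential operators, with no integration. A flat example shows that the decomposition cannot hold for all observer fields. Applied to the Maxwell equations, the result replaces the Coulomb and Biot–Savart integrals by local formulas.

## I. Introduction

Fecko [1] expressed the exterior calculus of a spacetime in terms of spatial operations $\hat d,\hat *,\hat\delta$ attached to an arbitrary observer field $V$, and proposed them as the basis of that observer's vector analysis. Kocik [2] and Auchmann and Kurz [3] developed the formalism further; the tensor version is reviewed in [4].

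These works provide the *identities* of vector analysis. Its basic *existence theorem* says that every field is a gradient plus a curl. When the vorticity vanishes, one can appeal to Hodge theory on the orthogonal 3-spaces. Otherwise there are no such 3-spaces, $\hat d\hat d\neq0$, and to our knowledge no general theorem of this kind has been available.

Here we prove one. It is global, holds for every metric, and allows zeros of the vorticity. For generic $V$ it takes the form of an identity

$$1=\hat d\,R+\hat\delta\,S \qquad\text{on spatial forms of all degrees,}\tag{1.1}$$

where $R$ and $S$ are *differential* operators.

The closest general results do not cover this problem.

- Rumin's Hodge theory [5] concerns contact structures, and it replaces the horizontal derivative by a different complex.
- Gromov [6] proved that a generic underdetermined linear operator has a differential right inverse (see also [7]). Our operators are far from generic. Only the three components of $V$ can be varied, and the whole principal symbol always vanishes at a real covector.
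- The algebraic criterion in [8] and the weighted finite type theory [9, 10] require finiteness properties of the symbol which the div–curl symbol lacks.

The main new step is to use the vorticity and the shear to derive further equations from the div–curl system, until it becomes of finite type. We borrow Tanaka's finiteness criterion [11, 12] and the closure of characteristic ideals under Poisson brackets [13]. Passing from finite type to compactly supported solutions is in the spirit of [8], and excluding formal solutions by transversality is in the spirit of [6, 14].

Throughout, $(M,g)$ is a smooth, connected, oriented and time-oriented 4-manifold of signature $+---$. An observer field is a smooth future-directed $V$ with $g(V,V)=1$. The set of these fields carries the Whitney $C^\infty$ topology, in which residual sets are dense. Differential operators have smooth coefficients and locally finite order.

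## II. Spatial forms and the vorticity vector

We use the notation of [1]. Put $\tilde V=g(V,\cdot)$ and $H=\ker\tilde V$. A form $b$ is *spatial* if $i_Vb=0$, and spatial $p$-forms make up $\hat\Omega^p$. With $\operatorname{hor}\alpha=i_V(\tilde V\wedge\alpha)$ one sets $\hat d=\operatorname{hor}d$.

The positive metric $-g|_H$ defines $\hat *$, the spatial volume form $\hat\omega$, and $\hat\delta=(-1)^p\hat *\hat d\hat *$. On functions and 1-forms we write $\operatorname{grad}=\hat d$, $\operatorname{curl}=\hat *\hat d$ and $\operatorname{div}=\hat *\hat d\hat *$. Local right-handed orthonormal frames of $H$ are denoted by $X_i$, with dual spatial forms $e^i$.

The acceleration $\hat a$, vorticity $\hat y$ and expansion $\theta$ are defined by

$$d\tilde V=\tilde V\wedge\hat a+\hat y,\qquad \mathcal L_V\hat\omega=\theta\hat\omega. \tag{2.1}$$

For spatial $b$ one has ([1], Appendix D)

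$$db=\tilde V\wedge\mathcal L_Vb+\hat db,\qquad \hat d\hat db=-\hat y\wedge\mathcal L_Vb. \tag{2.2}$$

Consequently

$$d(\tilde V\wedge b)=-\tilde V\wedge\hat d_ab+\hat y\wedge b,\qquad \hat d_ab:=\hat db-\hat a\wedge b. \tag{2.3}$$

Define the spatial *vorticity vector* $Z$ by $i_Z\hat\omega=\hat y$. Since $i_Z\hat y=0$,

$$\mathcal L_Z\tilde V=-\hat a(Z)\,\tilde V. \tag{2.4}$$

Thus $\mathcal L_Z$ preserves sections of $H$ and of $H\otimes H$.

We use the scalar product $(\alpha,\beta)=\int\tilde V\wedge\alpha\wedge\hat *\beta$. By (2.3), $\int\tilde V\wedge\hat d_ab=0$ for every compactly supported spatial 2-form $b$. For a function $f$ and spatial 1-forms $A,u$, with compact supports, this gives

$$(\operatorname{grad}f+\operatorname{curl}A,\,u)=\int\tilde V\wedge\big(A\wedge\hat d_au-f\,\hat d_a\hat *u\big), \tag{2.5}$$

$$(\operatorname{div}u,\,f)=-\int\tilde V\wedge\hat d_af\wedge\hat *u. \tag{2.6}$$

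We therefore study the operators

$$P_\varepsilon u=\big(\hat d_au,\ \hat d\hat *u-\varepsilon\,\hat a\wedge\hat *u\big),\qquad u\in\hat\Omega^1,\quad\varepsilon\in\{0,1\}. \tag{2.7}$$

Up to signs and stars, $P_1$ is the formal adjoint of $(f,A)\mapsto\operatorname{grad}f+\operatorname{curl}A$. The operator $P_0$ occurs in the Maxwell equations.

## III. The range of curl

We begin with what can be obtained by ordinary differential equations alone.

Let $C\in\hat\Omega^2$, write $\hat dC=c\,\hat\omega$, and suppose $V\chi=c$. Cartan's formula and (2.2) give

$$\operatorname{hor}\mathcal L_ZC=\hat d\,i_ZC+c\,\hat y=\hat d\,(i_ZC-\hat d\chi). \tag{3.1}$$

If $Z(m)\neq0$, the equation $\operatorname{hor}\mathcal L_ZC=B$ is a linear ordinary differential system along the vortex lines, solvable near $m$ for any $B$. If $Z(m)=0$, then (2.2) shows that $B=\hat dA$ requires $\hat dB(m)=0$. Hence *curl is onto on germs at $m$ if and only if $\hat y(m)\ne0$.*

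In particular, the ranges of $\hat d$ and $\hat\delta$ overlap, so their sum cannot be expected to be direct.

The argument is global if each of $Z$ and $V$ has a transversal hypersurface met exactly once by every orbit. An example is rigid rotation in Minkowski space. It breaks down at closed or recurrent vortex lines and at zeros of $Z$. Transverse zeros form curves and survive small perturbations of $V$, so a generic theorem has to include them.

## IV. The decomposition of spatial forms

### IVa. Nondegenerate observer fields

Introduce

$$q_0=\sum_iX_i\otimes X_i,\qquad q_k=\mathcal L_Z^{\,k}q_0,\qquad \kappa_j(\xi)=V_{\mu;\nu_1\dots\nu_j}\,\xi^\mu\xi^{\nu_1}\cdots\xi^{\nu_j}. \tag{4a.1}$$

We call $V$ *nondegenerate* at $m$ if both of the following hold.

**(N1)** No nonzero $\xi\in H_m^*\otimes\mathbb C$ satisfies $\xi(Z)=0$ and $q_k(\xi,\xi)=0$ for all $k=0,\dots,5$.

**(N2)** No nonzero $\xi\in T_mM\otimes\mathbb C$ satisfies $g(\xi,\xi)=0$ and $\kappa_j(\xi)=0$ for all $j=0,\dots,4$.

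These are algebraic conditions on the 6-jet of $V$.

If $Z(m)$ is a nonzero multiple of $X_3$, only $\xi=e^1\pm ie^2$ has to be tested in (N1). Then $q_1(\xi,\xi)$ measures the shear of the vortex lines, and nonzero shear suffices. In (N2), $\kappa_0=0$ says that $\xi$ is spatial, $\kappa_1$ is then the shear of $V$, and the remaining $\kappa_j$ involve its derivatives.

We say that an operator $P$ is of *finite type* at $m$ if, for some $r$, there are identities near $m$

$$\partial^\alpha u=\sum_{|\beta|<r}c^\alpha_\beta\,\partial^\beta u+Q^\alpha Pu\qquad\text{for all }|\alpha|=r. \tag{4a.2}$$

Here $c^\alpha_\beta$ are smooth matrices, $Q^\alpha$ are differential operators, and the derivatives are taken in *all four* coordinates.

**Theorem 1.** *If $V$ is nondegenerate at $m$, then $P_0$, $P_1$ and $\hat d_a|_{\hat\Omega^0}$ are of finite type at $m$.*

The proof is in Appendices A and B.

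### IVb. The Helmholtz–Hodge theorem

For open $U\subset M$ define the space of harmonic fields

$$\mathcal H^p(U)=\{\alpha\in\hat\Omega^p(U):\ \hat d_a\alpha=0,\ \hat d_a\hat *\alpha=0\}. \tag{4b.1}$$

**Theorem 2.** *Let $U$ be connected, let $V$ be nondegenerate at every point of $U$, and let $0\le p\le3$.*

*(a) $\mathcal H^p(U)$ is finite-dimensional. An element which vanishes on a nonempty open set is zero.*

*(b) A compactly supported $\alpha\in\hat\Omega^p(U)$ equals $\hat d\beta+\hat\delta\gamma$, with $\beta,\gamma$ spatial and compactly supported in $U$, if and only if $\alpha\perp\mathcal H^p(U)$. In particular, if $U=M$ is compact,*

$$\hat\Omega^p(M)=\big(\hat d\,\hat\Omega^{p-1}(M)+\hat\delta\,\hat\Omega^{p+1}(M)\big)\oplus\mathcal H^p(M). \tag{4b.2}$$

*(c) If $U$ is not compact, then*

$$\hat\Omega^p(U)=\hat d\,\hat\Omega^{p-1}(U)+\hat\delta\,\hat\Omega^{p+1}(U). \tag{4b.3}$$

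The proof is in Appendix C. No assumption is made on topology, causality, growth at infinity, or the orbits of $V$ and $Z$.

### IVc. Generic observer fields

**Theorem 3.** *Let $(M,g)$ be any spacetime.*

*(a) The everywhere nondegenerate observer fields form an open and dense set.*

*(b) For a residual set of observer fields there are differential operators $Q_0$, $Q_1$, $R:\hat\Omega^p\to\hat\Omega^{p-1}$ and $S:\hat\Omega^p\to\hat\Omega^{p+1}$, defined on all of $M$, such that*

$$Q_\varepsilon P_\varepsilon=1,\qquad \hat dR+\hat\delta S=1. \tag{4c.1}$$

The proofs are in Appendices D and E.

For the fields in (b), the decomposition $\alpha=\tilde V\wedge\hat s+\hat r$ of [1] refines to

$$\alpha=\tilde V\wedge(\hat dR\hat s+\hat\delta S\hat s)+\hat dR\hat r+\hat\delta S\hat r. \tag{4c.2}$$

All four potentials are supported in $\operatorname{supp}\alpha$. The formula also applies to distributional forms.

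## V. Exceptional observer fields

Some hypothesis on $V$ is necessary in Theorem 2. Take the flat, globally hyperbolic spacetime obtained from Minkowski space by making $x^3$ periodic. Consider the analytic geodesic field

$$V=\cosh x^1\,\partial_t+\sinh x^1\,\partial_2, \tag{5.1}$$

with spatial frame

$$X_1=\partial_1,\qquad X_2=\sinh x^1\,\partial_t+\cosh x^1\,\partial_2,\qquad X_3=\partial_3 .$$

Here $Z=-\partial_3$, so (N1) fails. Also $de^1=de^3=0$ and $de^2=\tilde V\wedge e^1$, so $\hat de^i=0$. Hence grad and curl have their Cartesian form, with $X_i$ in place of $\partial_i$.

Averaging $E=\operatorname{grad}f+\operatorname{curl}A$ over $x^3$ gives

$$(X_1+iX_2)\,\langle f-iA_3\rangle=\langle E_1+iE_2\rangle,\qquad [X_1,X_2]=V. \tag{5.2}$$

This is an equation of Lewy's type [15]. By Hörmander's theorem ([16], Theorem 6.1.1), if $(X_1+iX_2)w=F$ has a distributional solution on an open set $W$ for every $F\in C_c^\infty(W)$, then $[X_1,X_2]$ lies pointwise in the span of $X_1,X_2$. That is false here.

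Therefore, *on every nonempty set $W\times S^1$ with $W\subset\mathbb R^3$ open, some smooth compactly supported spatial field has no Helmholtz decomposition, even with distributional potentials.*

Stationary observers are exceptional for Theorem 1. If $e^\Phi V$ is a Killing field, then $\hat a=-d\Phi$. For $V\chi=0$, the form $u=e^{-\Phi}d\chi$ satisfies $\hat d_au=0$. The rest of $P_\varepsilon u=0$ is one elliptic equation for $\chi$ in three variables, whose local solution space is infinite-dimensional.

## VI. The Maxwell equations

In terms of (2.7), equations (6.7a)–(6.8b) of [1] read

$$P_0\hat E=\big(-\mathcal L_V\hat B,\ 4\pi\rho\,\hat\omega-\hat y\wedge\hat *\hat B\big), \tag{6.1}$$

$$P_0\hat *\hat B=\big(\mathcal L_V\hat *\hat E+4\pi\hat *\hat j,\ \hat y\wedge\hat E\big). \tag{6.2}$$

For an inertial observer, (6.1) is solved for $\hat E$ by Coulomb and Biot–Savart integrals. The gradient of an arbitrary harmonic function remains free and has to be fixed by boundary conditions.

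For the observer fields of Theorem 3(b) one has instead

$$\hat E=Q_0\big(-\mathcal L_V\hat B,\ 4\pi\rho\,\hat\omega-\hat y\wedge\hat *\hat B\big), \tag{6.3}$$

$$\hat *\hat B=Q_0\big(\mathcal L_V\hat *\hat E+4\pi\hat *\hat j,\ \hat y\wedge\hat E\big). \tag{6.4}$$

Thus the laws of Faraday and Gauss determine $\hat E$ at an event from finitely many derivatives of $\hat B$ and $\rho$ at that same event. In particular, if $\hat B$ and $\rho$ vanish on an open set, so does $\hat E$.

## VII. Conclusions and summary

The spatial calculus of [1] has a global Helmholtz–Hodge theorem whenever the pointwise conditions (N1) and (N2) hold. They hold for an open and dense set of observer fields on any spacetime. Generically the decomposition is carried out by differential operators, while for the field (5.1) it fails altogether.

We do not claim that (N1) and (N2) are necessary for the decomposition; Sec. III covers some observers which violate them. We also give no numerical bound on the orders of $Q_\varepsilon$, $R$ and $S$.

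## Appendix A: A lemma on graded modules

The following is a module form of Tanaka's criterion [11] (cf. [12]). We include a proof for completeness.

**Lemma.** *Let $\mathfrak n$ be a finite-dimensional, positively graded complex Lie algebra, and $G$ a finitely generated graded $U(\mathfrak n)$-module. If $G/[\mathfrak n,\mathfrak n]G$ is finite-dimensional, so is $G$.*

We use induction on $\dim[\mathfrak n,\mathfrak n]$, the abelian case being trivial. Take a nonzero homogeneous $z\in[\mathfrak n,\mathfrak n]$ of highest degree. It is central.

By induction, applied to $\mathfrak n/\mathbb Cz$, the space $G/zG$ is finite-dimensional. Since the grading of $G$ is bounded below, $G$ is finitely generated over $\mathbb C[z]$.

Then $G/(z-1)G$ is a finite-dimensional representation of $\mathfrak n$. In it $z$ acts as the identity, and it has trace zero because it is a sum of commutators. So this representation is zero. Hence $G$ has no free summand over $\mathbb C[z]$, and it is finite-dimensional. ∎

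## Appendix B: Proof of Theorem 1

Let $\mathcal O$ be the ring of germs at $m$ of complex smooth functions. Let $\mathcal D=\bigcup_k\mathcal D_k$ be the ring of differential operators over $\mathcal O$, filtered by order.

Let $\mathcal N$ be the left $\mathcal D$-module generated by the components $u_i$ of $u=u_ie^i$, with the components of $P_\varepsilon u$ as relations. An equality in $\mathcal N$ is an identity which holds for all $u$ up to a differential operator applied to $P_\varepsilon u$. Write $\mathcal D_ku=\sum_i\mathcal D_ku_i$. We have to prove that $\mathcal D_ru=\mathcal D_{r-1}u$ for some $r$. Real identities then follow by taking real parts.

**1. Brackets.** We first show that the brackets of the $X_i$ of length at most 3 span $T_mM$.

Since $\tilde V([X_k,X_l])=-\epsilon_{ikl}Z^i$, this is clear if $Z(m)\ne0$. If $Z(m)=0$, let $\Lambda$ be the endomorphism of $H_m$ with matrix $\Lambda^i_j=X_jZ^i(m)$. Then

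$$q_k(m)=(-\Lambda\otimes1-1\otimes\Lambda)^k\,q_0(m), \tag{B.1}$$

so (N1) forces $\Lambda\neq0$. The claim follows from $\tilde V([X_j,[X_k,X_l]])(m)=-\epsilon_{ikl}\Lambda^i_j$.

This settles the case of $\hat d_a$ on functions. In its module $X_if=\hat a(X_i)f$, so $\mathcal Of$ is stable under the $X_i$, and hence under every vector field.

**2. The component along $Z$.** Put $\varphi=u(Z)$. By (2.3), in $\mathcal N$ we have

$$d(\tilde V\wedge u)=\varphi\,\hat\omega. \tag{B.2}$$

Applying $d$ and using (2.1) and (2.2), we get

$$V\varphi=-\theta\varphi. \tag{B.3}$$

**3. New first order equations.** Pass to $\mathcal N'=\mathcal N/\mathcal D\varphi$. Let $\mathcal N'_k$ be the $\mathcal O$-span of the elements $X_{i_1}\cdots X_{i_l}u_j$ with $l\le k$.

In $\mathcal N'$ the form $\tilde V\wedge u$ is closed and is annihilated by $i_Z$, so $\mathcal L_Z(\tilde V\wedge u)=0$. Put $\lambda=\hat a(Z)$. By (2.4), for every spatial $Y$,

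$$Z\,u(Y)=u([Z,Y])+\lambda\,u(Y). \tag{B.4}$$

Thus $Z$ preserves $\mathcal N'_0$.

The rule $\tau(X\otimes Y)=X\,u(Y)$ defines an $\mathcal O$-linear map from sections of $H\otimes H$ to $\mathcal N'/\mathcal N'_0$. From $ZX=[Z,X]+XZ$ and (B.4),

$$Z\,\tau(T)=\tau(\mathcal L_ZT)+\lambda\,\tau(T). \tag{B.5}$$

So $\ker\tau$ is stable under $\mathcal L_Z$. It contains the antisymmetric tensors by the curl equation, $q_0$ by the divergence equation, and $X_i\otimes Z$ because $\varphi=0$. It therefore contains $q_1,\dots,q_5$ as well.

Denote this finite list of tensors by $T_\alpha$. We have shown that

$$T_\alpha^{ij}X_iu_j\in\mathcal N'_0. \tag{B.6}$$

The matrix $\big(T^{ij}_\alpha(m)\xi_i\big)_{\alpha,j}$ has rank 3 for every complex $\xi\ne0$. Indeed, the antisymmetric rows force a kernel vector to be proportional to $\xi$, and (N1) then forces it to vanish.

**4. Finiteness of $\mathcal N'$.** Let $\mathfrak n$ be the free nilpotent Lie algebra of step 3 on generators $x_1,x_2,x_3$ of degree 1. Let $G$ be the $U(\mathfrak n)$-module with generators $\upsilon_1,\upsilon_2,\upsilon_3$ and relations $T^{ij}_\alpha(m)x_i\upsilon_j=0$.

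The quotient $G/[\mathfrak n,\mathfrak n]G$ is a module over a polynomial ring, annihilated by the $3\times3$ minors of the matrix in step 3. By the Nullstellensatz it is finite-dimensional. By Appendix A, $G$ vanishes in some degree $\ell\ge1$.

Explicitly, consider the vector space with basis $W\upsilon_j$, where $W$ runs over the words of length $\ell$ in the $x_i$. It is spanned by the elements

$$T^{ij}_\alpha(m)\,W'x_i\upsilon_j\qquad\text{and}\qquad W'\,b\,W''\upsilon_j, \tag{B.7}$$

where $b$ is a bracket of length 4 and $W',W''$ are words of the appropriate lengths. Spanning is an open condition, so it persists over $\mathcal O$ with $T_\alpha$ in place of $T_\alpha(m)$.

Now substitute $X_i$ for $x_i$ and $u_j$ for $\upsilon_j$. Elements of the first kind land in $\mathcal N'_{\ell-1}$, by (B.6) and the Leibniz rule. So do those of the second kind, because by step 1 the vector field $b$ is an $\mathcal O$-combination of shorter brackets.

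Thus $\mathcal N'_\ell=\mathcal N'_{\ell-1}$. This space is stable under the $X_i$, hence under $\mathcal D$, and so it equals $\mathcal N'$. Consequently

$$\mathcal N=\mathcal D_{\ell-1}u+\mathcal D\varphi. \tag{B.8}$$

**5. Time derivatives.** By (B.8), $V^\ell u_i\in\mathcal D_{\ell-1}u+\mathcal D_n\varphi$ for some $n$. By (B.3), $VD\varphi=[V,D]\varphi-D(\theta\varphi)$, so $V$ preserves $\mathcal D_n\varphi$. Moreover $\mathcal D_n\varphi\subset\mathcal D_nu$. Applying $V^n$ and putting $K=\ell+n$, we obtain

$$V^Ku_i\in\mathcal D_{K-1}u. \tag{B.9}$$

**6. All derivatives.** Let $\mathfrak J$ be spanned by the principal symbols of the scalar operators $D\in\mathcal D_k$, $k\geq 0$, such that $Du_i\in\mathcal D_{k-1}u$ for all $i$. It is a homogeneous ideal in $\mathcal O[\xi]$, where now $\xi\in T^*M$.

This ideal is closed under Poisson brackets. To see this, let $Du=Fu$ and $D'u=F'u$, with matrix operators $F,F'$ of orders at most $k-1$ and $k'-1$. Then

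$$[D,D']u=\big([D,F']-[D',F]+F'F-FF'\big)u, \tag{B.10}$$

and the right side has order at most $k+k'-2$.

Put $q=\sum_i\xi(X_i)^2$ and $\xi_V=\xi(V)$. Modulo $\mathcal D_1u$, the curl and divergence equations give

$$X_iX_iu_j\equiv X_iX_ju_i\equiv X_jX_iu_i\equiv0 .$$

So $q\in\mathfrak J$. By (B.9), $\xi_V\in\sqrt{\mathfrak J}$. Hence $\Gamma:=g^{-1}(\xi,\xi)=\xi_V^2-q$ lies in $\sqrt{\mathfrak J}$.

In characteristic zero, a derivation which preserves an ideal preserves its radical. This applies to $\{q,\cdot\}$, and therefore

$$\{\Gamma,\cdot\}=2\xi_V\{\xi_V,\cdot\}-\{q,\cdot\} \tag{B.11}$$

also preserves $\sqrt{\mathfrak J}$.

Identify vectors and covectors by $g$. Then $\frac12\{\Gamma,\cdot\}$ is the geodesic spray, which takes $\kappa_j$ to $\kappa_{j+1}$. Since $\kappa_0=\xi_V$, every $\kappa_j$ lies in $\sqrt{\mathfrak J}$.

Thus $\mathfrak J$ contains powers of $\Gamma,\kappa_0,\dots,\kappa_4$. By (N2) and the Nullstellensatz, their multiples span all homogeneous polynomials of some degree $r$ at $m$, and hence over $\mathcal O$. This says that $\mathcal D_ru=\mathcal D_{r-1}u$. ∎

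## Appendix C: Proof of Theorem 2

The star exchanges the ranges of $\hat d$ and $\hat\delta$, so it suffices to treat $p=0,1$. Let $L$ be div or $(f,A)\mapsto\operatorname{grad}f+\operatorname{curl}A$, respectively, and let $P$ be its formal adjoint. By (2.5) and (2.6), $\ker P=\mathcal H^p$.

By Theorem 1, on a small coordinate cube the column $Ju=(\partial^\beta u)_{|\beta|<r}$ satisfies

$$(\partial_\mu-G_\mu^T)Ju=Q_\mu Pu, \tag{C.1}$$

with smooth matrices $G_\mu$ and differential operators $Q_\mu$.

**(a)** If $Pu=0$, then (C.1) is a linear ordinary differential equation along each curve in the cube. The set where $u$ vanishes to infinite order is therefore open as well as closed. It contains any point at which $Ju=0$. Since $U$ is connected, $u$ is determined by $Ju$ at one point. This proves (a).

**(b)** Put $\nabla_\mu=\partial_\mu+G_\mu$. We claim that there is a continuous linear map $I$ of finite rank, defined on compactly supported columns on the cube, such that

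$$\ker I\subset\sum_\mu\nabla_\mu C_c^\infty. \tag{C.2}$$

We prove this for arbitrary $G_\mu$ by induction on the dimension of the cube, dimension zero being trivial.

A smooth change of basis makes $G_1=0$. Write $\bar s=\int s\,dx^1$, so that $\bar s=0$ implies $s\in\nabla_1C_c^\infty$. Choose a test function $\chi(x^1)$ of integral 1, and for $\mu\neq1$ put $\bar\nabla_\mu=\partial_\mu+\int\chi G_\mu\,dx^1$. If $\bar s=\sum_{\mu\ne1}\bar\nabla_\mu\sigma_\mu$, then $s-\sum_{\mu\neq1}\nabla_\mu(\chi\sigma_\mu)$ has zero $x^1$-integral. So we can take $I(s)=\bar I(\bar s)$, where $\bar I$ is the map for the $\bar\nabla_\mu$.

The adjoint of (C.1) is $-J^\dagger\nabla_\mu=LQ_\mu^\dagger$. Since $u$ is part of $Ju$, the operator $J^\dagger$ has a right inverse of order zero. Hence, on the cube, $LC_c^\infty$ contains the kernel of a continuous map of finite rank.

Now take any linear functional on compactly supported spatial $p$-forms on $U$ which vanishes on $LC_c^\infty(U)$. On each small cube it factors through that finite-rank map. It is therefore a distribution $u$ with $Pu=0$, and (C.1) makes $u$ smooth by repeated gain of one derivative. By a partition of unity, the functional is the scalar product with an element of $\mathcal H^p(U)$.

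Every subspace is the common kernel of the linear functionals which vanish on it. This proves sufficiency in (b), and necessity is integration by parts.

**(c)** Choose a compact exhaustion $\emptyset=K_0\subset K_1\subset\cdots$ of $U$, with $K_j\subset\operatorname{int}K_{j+1}$, such that no component of $U\setminus K_j$ is relatively compact in $U$. Put $\alpha_0=\alpha$.

Suppose $\alpha_j$ vanishes near $K_j$. Choose $\chi\in C_c^\infty(U)$ equal to 1 near $K_{j+1}$. The support of $\chi\alpha_j$ meets finitely many components $W$ of $U\setminus K_j$.

For each of them, $W\setminus K_{j+1}$ is nonempty and open. By (a), restriction of $\mathcal H^p(W)$ to this set is injective. So some form compactly supported in $W\setminus K_{j+1}$ has the same scalar products with $\mathcal H^p(W)$ as $\chi\alpha_j$. Let $\alpha'$ be the sum of these forms.

By (b), $\chi\alpha_j-\alpha'=L\psi_j$ with $\psi_j$ compactly supported in $U\setminus K_j$. Then $\alpha_{j+1}=\alpha_j-L\psi_j$ vanishes near $K_{j+1}$. The sum $\psi=\sum_j\psi_j$ is locally finite, and $L\psi=\alpha$. ∎

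## Appendix D: Proof of Theorem 3(a)

Let $\mathcal J^k$ be the manifold of $k$-jets of observer fields. Call a subset *thin* if it is covered by countably many smooth images of manifolds of dimension at most $\dim\mathcal J^k-5$.

The fields whose jets avoid a thin set form a residual set, by the usual transversality argument. Cover the images by countably many compact pieces lying over charts. Avoiding one piece is an open condition. To see that it is dense, add to the three free components of $V$ a polynomial $\pi$ of degree at most $k$, cut off away from the piece. The pairs $(x,\pi)$ are local coordinates on $\mathcal J^k$, and $x$ has four components, so the forbidden $\pi$ have measure zero.

The degenerate jets form a closed subset of $\mathcal J^6$, since the direction $[\xi]$ ranges over a compact set. This gives openness. It remains to show that this subset is thin.

Pairs consisting of a jet and a complex null spatial direction $[\xi]$ form a manifold of dimension $\dim\mathcal J^6+2$. It therefore suffices to find at least seven independent real equations in each case.

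Choose the frame so that $\xi$ is $X_1+iX_2$, or $e^1+ie^2$ when it is a covector. Take coordinates $(t,x^i)$ centred at $m$, with $\partial_t=V$ and $\partial_i=X_i$ at $m$. Write $\operatorname{curl}_0$ and $\operatorname{div}_0$ for the Euclidean operators in $x$.

We vary $V$ by spatial fields $w$ whose frame components are homogeneous polynomials. A variation of degree $j$ does not affect quantities of differential order less than $j$, so the systems below are triangular. If $w$ has degree $k+1$, then $\tilde V\wedge d\tilde V=\tilde V\wedge i_Z\hat\omega$ gives

$$\delta Z=-\operatorname{curl}_0w+\text{terms vanishing to order }k+1. \tag{D.1}$$

**Failure of (N2).** The variation $w=(x^1)^j(\alpha X_1+\beta X_2)$ changes $\kappa_j(\xi)$ by $-j!\,(\alpha+i\beta)$. So $\kappa_1=\dots=\kappa_4=0$ are eight independent real equations.

**Failure of (N1) with $Z(m)\ne0$.** By (D.1) with $k=0$, the condition $\xi(Z)=0$ gives two independent equations. On their zero set, $Z(m)=Z^3X_3$ with $Z^3\ne0$. For $k=1,2,3$ take

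$$w=fX_3,\qquad f=(x^3)^{k-1}\big(\alpha(x^1)^2+\beta x^1x^2\big).$$

In the variation of $q_k(m)$, only the term $\mathcal L_Z^{k-1}\mathcal L_{\delta Z}q_0$ differentiates $\delta Z$ as many as $k$ times. Hence

$$\delta q_k(\xi,\xi)=-2i\,(Z^3\partial_3)^{k-1}(\partial_1+i\partial_2)^2f=-4i\,(k-1)!\,(Z^3)^{k-1}(\alpha+i\beta). \tag{D.2}$$

This gives six more independent equations, eight in all.

**Failure of (N1) with $Z(m)=0$.** The space of symmetric tensors on $H_m$ has dimension 6. By (B.1) and the Cayley–Hamilton theorem, $q_k(\xi,\xi)=0$ for all $k$. So the curve $[e^{-s\Lambda^T}\xi]$ stays on the null conic.

If this curve is constant, $\xi$ is an eigenvector of $\Lambda^T$. Otherwise the conic shares infinitely many points with each of its images under the group $e^{-s\Lambda^T}$, so it is invariant. A one-parameter group of automorphisms of a conic has a fixed point. In either case $\Lambda^T$ has a null eigenvector, which we now call $\xi$.

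The condition $Z(m)=0$ gives three independent equations. By (D.1), quadratic variations change $\Lambda$ by an arbitrary real trace-free matrix. As $\Lambda$ ranges over all real matrices, $\Lambda^T\xi$ takes every value in $\mathbb C^3$, and the trace part contributes only a multiple of $\xi$. So $\Lambda^T\xi\in\mathbb C\xi$ gives four more independent equations, seven in all. ∎

## Appendix E: Proof of Theorem 3(b)

Let $P$ be $P_0$, $P_1$, or $\hat d_a$ on functions. We first show that, for a residual set of $V$, the equation $Pu=0$ has no nonzero formal power series solution at any point.

**1. Reduction to a rank estimate.** Fix $\nu\geq0$ and a large $s$. Pairs of $(s+1)$-jets of $V$ and $u$ form a vector bundle over $\mathcal J^{s+1}$, of rank

$$n_s=\frac{c\,s^4}{24}+O(s^3), \tag{E.1}$$

where $c=3$ for 1-forms and $c=1$ for functions. Let $\Sigma_\nu$ consist of the pairs for which $u$ vanishes to order exactly $\nu$ and $j^s(Pu)=0$.

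We show that, at every point of $\Sigma_\nu$, the equations $j^s(Pu)=0$ have rank at least

$$\frac{(c+1)s^4}{24}-O(s^3), \tag{E.2}$$

with a constant depending only on $\nu$. For large $s$ this exceeds $n_s+4$. Then $\Sigma_\nu$ is locally contained in submanifolds of dimension at most $\dim\mathcal J^{s+1}-5$, and its projection to $\mathcal J^{s+1}$ is thin. Intersecting the resulting residual sets over all $\nu$ proves the assertion.

**2. Linearization.** Use the coordinates of Appendix D. For a nearby field $V'=V+w+\cdots$, represent $V'$-spatial forms as $\operatorname{hor}'(u+v)$, with $v$ spatial for $V$. By (2.3), the operator $\hat d_a$ of $V'$ takes this form to $-i_{V'}d(\tilde V'\wedge(u+v))$. The linearization of its $V$-spatial part is

$$\hat d_av-\mathcal L_V(\tilde w\wedge u)-i_w(\hat y\wedge u),\qquad\tilde w=g(w,\cdot). \tag{E.3}$$

Let $u^0\ne0$ be the part of $u$ of degree $\nu$. Take $v$ homogeneous of degree $k+1$ and $w$ homogeneous of degree $k+1-\nu$. Each term of $Pu$ contains at most one derivative, of $u$ or of $V$. So the linearization vanishes to order at least $k$, and for 1-forms its part of degree $k$ is

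$$\big(\operatorname{curl}_0v+\partial_t(w\times u^0),\ \ \operatorname{div}_0v+b(w)\big), \tag{E.4}$$

with some linear map $b$. The linearized system is block triangular in the degree. Its rank is therefore at least the sum of the ranks of (E.4) over $0\le k\le s$.

**3. The rank for 1-forms.** Varying $v$ alone gives all pairs $(B,\sigma)$ of degree $k$ with $\operatorname{div}_0B=0$. This follows from the polynomial Poincaré lemma and the surjectivity of the Laplacian on polynomials, with $t$ as a parameter. Summed over $k\le s$, these pairs contribute at least $3\binom{s+4}{4}$.

Modulo them, $w$ contributes the rank of

$$w\mapsto\partial_t\operatorname{div}_0(w\times u^0). \tag{E.5}$$

Choose a constant vector $e$ such that $h=e\times u^0\neq0$, and put $w=\psi e$. Write $z=(t,x)$ and $h_i=\sum_\gamma h_{i,\gamma}z^\gamma$, and let $1_i$ be the multi-index of $x^i$. Then

$$\operatorname{div}_0(z^\alpha h)=\sum_\mu l_\mu(\alpha)\,z^{\alpha+\mu},\qquad l_\mu(\alpha)=\sum_{i=1}^3h_{i,\mu+1_i}\,(\alpha_i+\mu_i+1). \tag{E.6}$$

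Take the lexicographically largest $\mu\in\mathbb Z^4$ for which some $h_{i,\mu+1_i}\ne0$. The affine function $l_\mu$ is not constant, so it vanishes for at most $(s+2)^3$ of the multi-indices with $|\alpha|\le s+1-\nu$. For all the others, the polynomials (E.6) have distinct leading monomials and are linearly independent.

The kernel of $\partial_t$ on polynomials of degree at most $s$ has dimension at most $(s+1)^3$. So (E.5) has rank at least

$$\binom{s+5-\nu}{4}-(s+2)^3-(s+1)^3 .$$

Adding the two contributions gives (E.2).

**4. The rank for functions.** Put $v=0$. The leading part of (E.3) is $\partial_t(u^0w)$. Multiplication by $u^0$ is injective and $w$ has three components, so the rank is at least $3s^4/24-O(s^3)$. This also gives (E.2).

**5. The inverse.** Let $V$ be everywhere nondegenerate, and suppose that none of the three operators has a nonzero formal solution at any point. By Appendix D and steps 1–4, such fields form a residual set.

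Fix $m$. Let $\mathcal N$ be the module of $P$, as in Appendix B, and let $\mathfrak m$ be the maximal ideal of $\mathcal O$. A linear functional $\eta$ on $\mathcal N/\mathfrak m\mathcal N$ defines a complex formal solution by $\partial^\alpha u_i(m)=\eta(\partial^\alpha u_i)$. Its real and imaginary parts must vanish, so $\mathcal N=\mathfrak m\mathcal N$.

By Theorem 1, $\mathcal N$ is finitely generated over the local ring $\mathcal O$. Nakayama's lemma gives $\mathcal N=0$. This means that $Q^{(m)}P=1$ near $m$ for some differential operator $Q^{(m)}$, which we may take real.

With a locally finite partition of unity $\chi_k$ subordinate to these neighbourhoods, $Q=\sum_k\chi_kQ^{(m_k)}$ satisfies $QP=1$ on $M$.

Taking formal adjoints and using (2.5) and (2.6), we obtain differential right inverses of div and of $(f,A)\mapsto\operatorname{grad}f+\operatorname{curl}A$. They define $R$ and $S$ in degrees 0 and 1. Applying $\hat *$ gives degrees 3 and 2. ∎
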